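\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lema}{Lemma}[section]
\newtheorem{theo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title[The real trigonometric moment problem]{A short solution of the real trigonometric moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a real trigonometric polynomial $P$, which trigonometric polynomials $Q$
satisfy $\int_0^{2\pi}P^k\,dQ=0$ for every $k\geq0$? \'Alvarez, Bravo and
Christopher answered this question up to degree $15$ by a computer search
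through the transitive permutation groups of degree at most $30$, and
conjectured that the same answer is valid in general.

We give a short proof of their theorem, replacing the search by elementary
computations in the group algebra of a dihedral group. The bound on the degree
plays no role, so the conjecture follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ and $Q$ be real trigonometric polynomials. The equations
\begin{equation}\tag{$A$}\label{A}
\int_0^{2\pi}P^k(\theta)\,dQ(\theta)=0,\quad k=0,1,2,\ldots
\end{equation}
express that the center of the Abel equation $z'=P'(\theta)z^2+\epsilon Q'(\theta)z^3$
at $\epsilon=0$ persists to first order in $\epsilon$ (see \cite{BFY,ABC}).
To solve them for $Q$ is the trigonometric moment problem. Its analogue for
ordinary polynomials on a segment was settled by Pakovich and
Muzychuk~\cite{PM}.

There are two evident sources of solutions. The first is a shorter period of
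$P$, which reduces the problem to one of lower degree. For some integer $l>1$,
\begin{equation}\tag{$B$}\label{B}
\begin{gathered}
P(\theta)=\tilde P(l\theta),\qquad Q(\theta)=\tilde Q(l\theta)+R(\theta),\\
\text{no frequency of $R$ is divisible by $l$, and $\tilde P,\tilde Q$ satisfy \eqref{A}.}
\end{gathered}
\end{equation}
The second is the weak composition condition. For some real polynomials
$P_j,Q_j$ and real trigonometric polynomials $W_j$,
\begin{equation}\tag{$C$}\label{C}
P=P_1(W_1)=\cdots=P_r(W_r),\qquad Q=Q_1(W_1)+\cdots+Q_r(W_r).
\end{equation}
When $P$ has complex coefficients there can be further solutions
\cite{PPZ,ABC}. For real $P$ of degree at most $15$, \'Alvarez, Bravo and
Christopher showed that there are none \cite[Theorems~1.1 and~6.1]{ABC}.
They found a sufficient condition on the monodromy group and tested it with
GAP on the catalogue of transitive groups of degree at most $30$. They also
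treated prime degrees, and left the general case as a conjecture; see also
\cite[Section~5]{BPY}. We know of no other proof of their theorem. We prove
it by hand, in the following form.

\begin{theo}\label{theo:main}
Let $P$ and $Q$ be real trigonometric polynomials of any degree. Then \eqref{A}
holds if and only if \eqref{B} or \eqref{C} holds.
\end{theo}

Iterating in case \eqref{B} gives all the solutions. A complex $Q$ can be split
into its real and imaginary parts, so this also proves
\cite[Conjecture~6.2]{ABC}. We do not deal with complex $P$.

The idea is as follows. The moment equations say that a certain projection $e$,
which commutes with the monodromy, annihilates the vector of values of $Q$ on a
fiber of $P$. Since $P$ is real, a dihedral group acts regularly on the fiber,
and $e$ lies in a Schur ring over that group. We show that, unless $P$ has a
shorter period, $1-e$ is a sum of operators whose images consist of vectors
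constant on blocks. Applied to $Q$, this is \eqref{C}.

Sections~\ref{sec:prel} and~\ref{sec:mom} contain the translation into algebra.
They rework known arguments from \cite{ABC,Prat,Pdec}, and the dihedral group
already appears in \cite{ABC}. Schur rings were brought to moment problems in
\cite{PM}. The new ingredient is Theorem~\ref{theo:schur}, a dihedral
counterpart of Muzychuk's description of the rational Schur rings over cyclic
groups~\cite{Mu}. Its primitive case is essentially Wielandt's theorem that
dihedral groups are B-groups~\cite{Wi49}, and taking $p$-th powers modulo $p$
is the method of Schur and Wielandt \cite[Chapter~IV]{Wi}. Primitive versions
of Lemma~\ref{le:b} and of the squaring step in Lemma~\ref{le:a} can be found in
Yu's work on semidihedral groups \cite[Lemmas~3.15 and~3.16]{Yu}. The last step
of Lemma~\ref{le:a} is the self-conjugacy argument for difference
sets~\cite{Tu}. We do not assume any of these results.

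\section{Preliminaries: Blocks and decompositions}\label{sec:prel}

Put $z=e^{i\theta}$ and $\cL=\C[z,z^{-1}]$. The real trigonometric polynomials
become the elements of $\cL$ fixed by $R\mapsto R^\dagger$, where
$R^\dagger(z)=\overline{R(1/\bar z)}$, and we call these elements real. Let $P$
be real, with poles of order $n\geq1$ at $0$ and $\infty$. Choose $t_0>0$
larger than $|P|$ on the unit circle and at the critical points in $\C^*$.
The fiber $P^{-1}(t_0)$ has $n$ points on each side of the unit circle. The
monodromy group $G_P$ is transitive on it, and the loop $|t|=t_0$ gives an
element $\sigma$ whose two cycles are these two sets of $n$ points.

The map $z\mapsto1/\bar z$ induces an involution $\tau$ of the fiber which
exchanges the two cycles. It takes lifts of a loop to lifts of the conjugate
loop, so $\tau$ normalizes $G_P$ and inverts $\sigma$. Set
\[
G=\langle G_P,\tau\rangle,\qquad C=\langle\sigma\rangle,\qquad D=C\cup C\tau .
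\]
Then $D$ is dihedral of order $2n$ and acts regularly. We call the elements of
$C\tau$ \emph{reflections}. Fix a point $z_1$ of the fiber with $|z_1|>1$, and
for $x\in D$ let $z_x(t)$, $t\geq t_0$, be the branch of $P^{-1}$ through
$x(z_1)$. As $t\to+\infty$, it tends to $\infty$ if $x\in C$ and to $0$
otherwise. Moreover $z_{\tau x}(t)=1/\overline{z_x(t)}$.

With this labelling $G$ permutes the basis of $\Q[D]$, and $D$ acts by left
multiplication. We identify a subset of $D$ with the sum of its elements, write
$y(x)$ for the coefficient of $x$ in $y$, and put $y^*=\sum y(x)x^{-1}$. We use
the standard bilinear form, so that $\|y\|^2=\sum y(x)^2=(yy^*)(1)$.

A linear map commuting with $D$ is right multiplication by some $y$, and its
transpose is right multiplication by $y^*$. It commutes with $G$ exactly when
$y$ is fixed by the stabilizer of $1$ in $G$. These elements $y$ therefore form
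a subalgebra $\cA_P\subseteq\Q[D]$, spanned by the orbits of that stabilizer.
It is a \emph{Schur ring}: a subalgebra stable under $*$ and spanned by the
classes of a partition of $D$, its \emph{basic sets}, one of which is $\{1\}$.
Equivalently, a Schur ring is a subalgebra which contains $1$ and $D$ and is
stable under $*$ and under the coefficientwise product.

For $R\in\cL$ write $\mathbf R(t)=\sum_{x\in D}R(z_x(t))\,x$.

\begin{lema}\label{le:operator}
If $R\in\cL$ and $y\in\cA_P$, then $\mathbf R\,y=\mathbf S$ for some $S\in\cL$.
\end{lema}

\begin{proof}
Since $y$ commutes with the monodromy, analytic continuation permutes the
coefficients of $\mathbf Ry$ as it permutes the $z_x$. By Galois theory they are
the values $S(z_x)$ of a single rational function. They stay bounded while $t$
is bounded, so $S$ has no pole in $\C^*$.
\end{proof}

If a subgroup $H$ belongs to $\cA_P$, then $G$ permutes the cosets $xH$, that
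is, these cosets are blocks. They give decompositions of $P$ of two kinds.

\begin{lema}\label{le:blocks}
Let $H\neq\{1\}$ be a subgroup of $D$ belonging to $\cA_P$.
\begin{enumerate}
\item[(a)] If $H\subseteq C$, then $P$ is a Laurent polynomial in $z^l$, where $l=|H|$.
\item[(b)] Otherwise there is a real $W\in\cL$ such that every $R\in\cL$ with
$R(z_{xh})=R(z_x)$ for all $x\in D$, $h\in H$ is a polynomial in $W$. In
particular, so is $P$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) As in Lemma~\ref{le:operator}, $\prod_{h\in H}z_{xh}=F(z_x)$ for a rational
function $F$ with no zeros or poles in $\C^*$. Each $z_h$ grows like $t^{1/n}$,
so $F=cz^l$. Thus $z_h^l=z_1^l$ for $h\in H$, and the quotients $z_h/z_1$ are
all the $l$-th roots of unity. Hence $P(\zeta z)=P(z)$ whenever $\zeta^l=1$.

(b) The rational functions satisfying the stated identities form a field
containing $P$, which is $\C(W)$ by L\"uroth's theorem. Take a reflection
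$h\in H$ and let $t\to+\infty$ in $W(z_h)=W(z_1)$. We get $W(0)=W(\infty)$, and
may assume that this value is $\infty$. As $P\in\C(W)$, every pole of $W$ is
then a pole of $P$. So $W\in\cL$ and $W(\C^*)=\C$, whence $\C(W)\cap\cL=\C[W]$.
This ring is stable under $\dagger$, because
$R^\dagger(z_x)=\overline{R(z_{\tau x})}$. Therefore $W^\dagger=\alpha W+\beta$.
One of the real elements $W+W^\dagger$ and $i(W-W^\dagger)$ is not constant, and
we replace $W$ by it.
\end{proof}

\section{The moment equations}\label{sec:mom}

\begin{prop}\label{prop:suff}
Each of \eqref{B} and \eqref{C} implies \eqref{A}. If $P(\theta)=\tilde P(l\theta)$
with $l>1$, then \eqref{A} implies \eqref{B}.
\end{prop}

\begin{proof}
Under \eqref{C}, the form $P^k\,dQ$ is a sum of differentials of polynomials in
the $W_j$, so its integral is zero. If $P(\theta)=\tilde P(l\theta)$, then $P^k$
is orthogonal to all frequencies not divisible by $l$. Splitting $Q$ as in
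\eqref{B} gives $\int_0^{2\pi}P^k\,dQ=l\int_0^{2\pi}\tilde P^k\,d\tilde Q$.
\end{proof}

Let $\lambda\colon\Q[D]\to\Q$ be the ring homomorphism equal to $1$ on $C$ and
to $-1$ on $C\tau$. Note that $\lambda(H)=0$ for every subgroup $H\not\subseteq C$.

\begin{prop}\label{prop:e}
There is an idempotent $e\in\cA_P$ such that $\lambda(e)=1$ and
$\mathbf Q\,e=0$ for every $Q$ satisfying \eqref{A}.
\end{prop}

\begin{proof}
Let $v=\sum_x\lambda(x)x$, and let $V\subseteq\Q[D]$ be spanned by the $gv$,
$g\in G_P$. Since $\tau$ normalizes $G_P$ and $\tau v=-v$, the space $V$ is
$G$-invariant. So the orthogonal projection onto $V$ is right multiplication by
an idempotent $e\in\cA_P$. From $v=ve=\lambda(e)v$ we get $\lambda(e)=1$.

Assume \eqref{A}. Integration by parts gives $\oint_{|z|=1}QP^k\,dP=0$ for
$k\geq0$, so $Q\,dP/(P-t)$ has zero integral on the unit circle for $t\geq t_0$.
The residue of this form at $z_x$ is $Q(z_x)$. Its residues at $0$ and $\infty$
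are polynomials in $t$, as one sees by expanding in powers of $t/P$. The
residue theorem, on each side of the circle, now shows that
$\langle v,\mathbf Q(t)\rangle$ is a polynomial in $t$. By analytic
continuation, $\langle gv,\mathbf Q\rangle=\langle v,\mathbf Q\rangle$ for all
$g\in G_P$. But $\sum_{g\in G_P}gv=0$ by transitivity. Hence $\mathbf Q$ is
orthogonal to $V$.
\end{proof}

\section{Main result on Schur rings}\label{sec:schur}

In this section $D=C\cup C\tau$ is any dihedral group of order $2n\geq2$. The
eigenvalues of $y\in\Q[D]$ are those of multiplication by $y$.

\begin{theo}\label{theo:schur}
Let $\cA$ be a Schur ring over $D$ such that
\begin{equation}\tag{$*$}\label{star}
\text{no non-trivial subgroup of $C$ belongs to $\cA$.}
\end{equation}
Then every $y\in\cA$ with rational eigenvalues can be written as
\[
y=c+\sum_Hy_HH,\qquad c\in\Q,\quad y_H\in\cA,
\]
where $H$ runs over the non-trivial subgroups belonging to $\cA$.
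\end{theo}

We use three elementary properties of Schur rings. Applying a function
$\Q\to\Q$ to the coefficients preserves $\cA$; in particular, the level sets of
an element of $\cA$ belong to $\cA$. The subgroup generated by a set $T\in\cA$
belongs to $\cA$, being the support of a high power of $1+T$. Finally, for
$y\in\cA$ the subgroup $\{x: xy=y\}$ belongs to $\cA$, since by the
Cauchy--Schwarz inequality it is the level set of $yy^*$ at $\|y\|^2$.

Throughout, we write elements as $y=a+b\tau$ with $a,b\in\Q[C]$, and sets as
$T=A+B\tau$ with $A,B\subseteq C$. We call $a$ the \emph{cyclic part} of $y$.

\subsection{Rational elements}
By \eqref{star}, every basic set other than $\{1\}$ contains a reflection, and
therefore equals its inverse. So $y^*=y$ on $\cA$. It follows that $\cA$ is
commutative, and that $a=a^*$ is central in $\Q[D]$. If two basic sets $T,T'$
miss $C$, then $TT'$ is supported on $C$ and so is a scalar. Thus $T=T'$ is a
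single reflection. Let $\iota$ be this reflection if it exists, and put
$\iota=0$ otherwise. For $y\in\cA$ we obtain
\begin{equation}\label{eq:mix}
b=0\ \Rightarrow\ y\text{ is a scalar},\qquad
a=0\ \Rightarrow\ y\text{ is a multiple of }\iota .
\end{equation}
These are statements about the basic sets, so they also hold with real
coefficients and modulo a prime.

The regular representation of $D$ is the sum, over the characters $\chi$ of $C$,
of the induced representations $\rho_\chi$. For $y\in\cA$,
\[
\rho_\chi(y)=\begin{pmatrix}\chi(a)&\chi(b)\\ \overline{\chi(b)}&\chi(a)\end{pmatrix}
\]
is Hermitian, with trace $2\chi(a)$. For a real function $f$ on the eigenvalues
of $y$, we define $f(y)$ by polynomial interpolation.

\begin{lema}\label{le:rat}
An element $y\in\cA$ has rational eigenvalues if and only if $a(x)$ depends only
on the order of $x\in C$. These elements form a Schur ring.
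\end{lema}

\begin{proof}
By Galois conjugation, the condition on $a$ means that every $\chi(a)$ is
rational. This holds if the eigenvalues are rational. Conversely, assume it,
and let $f$ be the indicator function of $\Q$. The two eigenvalues of
$\rho_\chi(y)$ are both rational or both irrational, so $\rho_\chi(f(y))$ is
scalar for every $\chi$. Hence $f(y)$ is supported on $C$, and is a scalar by
\eqref{eq:mix}. The eigenvalue $\lambda(y)$ is rational, so $f(y)=1$.

The first description shows that these elements form a subalgebra, since $\cA$
is commutative. The second shows that it contains $D$ and is stable under the
coefficientwise product.
\end{proof}

This Schur ring also satisfies \eqref{star}. So \emph{we assume from now on that
all elements of $\cA$ have rational eigenvalues}.

\subsection{Periodic elements}
Let $n>1$ and fix a prime $p\mid n$, \emph{choosing $p$ odd unless $n$ is a power
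of $2$}. Let $N=\langle g\rangle\subseteq C$ be the subgroup of order $p$, and
let $M\subseteq C$ consist of the elements of order prime to $p$. The idempotent
$\nu=N/p$ is central in $\Q[D]$. We call $y$ \emph{periodic} if $\nu y=y$, that
is, if its coefficients are constant on the cosets of $N$.

Let $H_0$ be the smallest subgroup in $\cA$ containing $N$, and put
$\eta=H_0/|H_0|$. The stabilizer of a periodic element of $\cA$ contains $H_0$,
and $H_0\not\subseteq C$ by \eqref{star}. Hence
\begin{equation}\label{eq:per}
y\in\cA\text{ periodic}\quad\Rightarrow\quad y=y\eta\ \text{ and }\ \lambda(y)=0 .
\end{equation}

For a set $T\in\cA$, define $A_0(x)=A(x)-A(xg)$ for $x\in M$, and $A_0(x)=0$
elsewhere. Its coefficients are $0,\pm1$, and depend only on the order of $x$.
In any coset of $N$ in $C$, the elements outside $M$ all have the same order.
Thus $A-A_0$ is periodic. Since $N^2=pN$, and $x\mapsto x^p$ permutes $M$
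preserving orders, we get $A^p\equiv A_0^p\equiv A_0\pmod p$. As $A$ is central,
\begin{equation}\label{eq:frob}
T^p\equiv A_0+(B\tau)^p\pmod p .
\end{equation}

The next two lemmas show that, up to one term, an element of $\cA$ is periodic
as soon as one of its two halves is.

\begin{lema}\label{le:b}
If $y\in\cA$ and $b$ is periodic, then $y-\lambda(y)$ is periodic.
\end{lema}

\begin{proof}
Passing to level sets, we may assume that $y$ is a set $T$. Then
$(B\tau)^2=BB^*\equiv0\pmod p$, so $T^p\equiv A_0$. By \eqref{eq:mix}, $A_0$ is
a scalar modulo $p$. Its coefficients are $0,\pm1$, so it is a scalar $c$. Thus
$T-c$ is periodic, and $c=\lambda(T)$ by \eqref{eq:per}.
\end{proof}

Let $\cI$ be the space of elements of $\cA$ with periodic cyclic part. The
level sets of an element of $\cI$ belong to $\cI$.

\begin{lema}\label{le:a}
If $y\in\cI$, then $y+\lambda(y)\iota$ is periodic.
\end{lema}

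\begin{proof}
For $y\in\cI$ we have $y^2=a^2+bb^*+2ab\tau$ with $a^2$ and $ab$ periodic. By
Lemma~\ref{le:b}, $y^2-\lambda(y)^2$ is periodic. Multiplying by $1-\nu$, and
then taking the coefficient of $1$, we get
\begin{equation}\label{eq:norm}
(1-\nu)bb^*=\lambda(y)^2(1-\nu),\qquad
\|(1-\nu)b\|^2=\lambda(y)^2\Bigl(1-\frac1p\Bigr).
\end{equation}
So an element of $\cI$ is periodic whenever $\lambda$ vanishes on it. If
$\iota\neq0$, this applies to $y+\lambda(y)\iota$. It remains to prove that
$\lambda=0$ on $\cI$ when $\iota=0$.

\emph{Let $p$ be odd}, and suppose that $\lambda(y)=1$ for some $y\in\cI$. Since
$y^2-1$ is periodic, $y^2(1-\eta)=1-\eta$ by \eqref{eq:per}. Replacing $y$ by
$y-y\eta\in\cI$, we keep $\lambda(y)=1$ and obtain $y^2=1-\eta$. Then
$\|a\|^2+\|b\|^2=1-1/|H_0|<1$, while $\|b\|^2\geq2/3$ by \eqref{eq:norm}. Hence
$\|b\|^2>2\|a\|^2$, and some level set $T$ of $y$ has $|B|>2|A|$. Put
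$r=|B|-|A|=-\lambda(T)$, so that $|B|<2r$. A coset of $N$ containing $j$ points
of $B$ contributes $j-j^2/p\leq j(1-1/p)$ to $\|(1-\nu)B\|^2$. Therefore
\eqref{eq:norm}, applied to $T$, gives
\[
r^2\leq|B|<2r .
\]
This forces $r=|B|=1$ and $A=\varnothing$, contrary to $\iota=0$.

\emph{Let $n$ be a power of $2$}, and let $T\in\cI$ be a set. Its eigenvalues are
integers. Every $\chi(A)$ is even because $A$ is periodic, so the two
eigenvalues of $\rho_\chi(T)$ add up to a multiple of $4$. Let
$f(k)=\sin(k\pi/2)$. Then each $\rho_\chi(f(T))$ has trace zero. So $f(T)$ has
cyclic part zero, and $f(T)=0$ by \eqref{eq:mix}. In particular $\lambda(T)$ is
even.

Now take $\chi$ faithful, with values in $\Z[\zeta]$, where $\zeta$ is a
primitive $n$-th root of unity. By \eqref{eq:norm},
$\chi(B)\overline{\chi(B)}=\lambda(T)^2\in4\Z$. The only prime of $\Z[\zeta]$
above $2$ is $(1-\zeta)$, which is fixed by conjugation. Hence
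$\chi(B)\in2\Z[\zeta]$. But the coordinates of $\chi(B)$ in the basis
$1,\zeta,\ldots,\zeta^{n/2-1}$ are $0,\pm1$. So $\chi(B)=0$ and $\lambda(T)=0$.
\end{proof}

\subsection{Removing an odd prime}
Let $\cK$ be the space of elements of $\cA$ whose cyclic part is supported on $M$.

\begin{lema}\label{le:K}
If $p$ is odd, then $\cA=\cK+\cI$, and $\cK$ is a subalgebra.
\end{lema}

\begin{proof}
Let $T\in\cA$ be a set. Replace each coefficient of $T^p$ by its residue modulo
$p$ of least absolute value. As $(B\tau)^p$ is supported on $C\tau$,
\eqref{eq:frob} shows that the result $T_0\in\cA$ has cyclic part $A_0$. Thus
$T_0\in\cK$ and $T-T_0\in\cI$.

Since $\cA$ consists of commuting symmetric operators with rational
eigenvalues, it is a product of copies of $\Q$. Its coordinates
$\mu\colon\cA\to\Q$, one of which is $\lambda$, take integer values on
$\cA\cap\Z[D]$. Call two of them \emph{congruent} if they agree there modulo
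$p$, and let $s$ be the number of congruence classes. The elements on which
congruent coordinates agree form a subalgebra $\cK'$ of dimension $s$. We show
that $\cK=\cK'$.

On $\cA$, each $\rho_\chi$ is the sum of two coordinates $\mu_\chi,\mu'_\chi$.
Suppose that $\chi=\psi$ on $M$. Then $\chi/\psi$ has $p$-power order, so the
integers $\chi(a)$ and $\psi(a)$ are congruent modulo $p$ for
$y\in\cA\cap\Z[D]$. That is,
$\mu_\chi+\mu'_\chi\equiv\mu_\psi+\mu'_\psi\pmod p$. Distinct ring homomorphisms
to $\mathbb F_p$ are linearly independent and $p>2$, so these two unordered
pairs coincide up to congruence. Hence $\chi(a)=\psi(a)$ for $y\in\cK'$. By
Fourier inversion $a$ is then supported on $M$. Thus $\cK'\subseteq\cK$.

Next, let $y\in\cK\cap\Z[D]$ have all its eigenvalues divisible by $p$. Then so
is every $\chi(a)$, and Fourier inversion on $M$ gives $a\equiv0\pmod p$. By
\eqref{eq:mix}, $y$ is a multiple of $\iota$ modulo $p$, and $\lambda(y)\equiv0$
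then yields $y\equiv0$. So the reduction of $\cK\cap\Z[D]$ modulo $p$ embeds in
$\mathbb F_p^s$, and $\dim\cK\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:schur}]
We use induction on $n$. For $n=1$, the ring $\cA$ is spanned by $1$ and $D$.
Let $n>1$. By Lemma~\ref{le:a} and \eqref{eq:per}, every element of $\cI$ lies in
$\cA H_0+\Q\iota$. It has the required form, because if $\iota\neq0$ then
$1+\iota$ is a subgroup belonging to $\cA$.

If $n$ is a power of $2$, then $M=\{1\}$ and every $A_0$ is a scalar. So
$\cA=\Q+\cI$, and we are done. Otherwise $\cA=\cK+\cI$. The space $\cK$ is
spanned by the basic sets $T$ with $A\subseteq M$. As it is a subalgebra, their
union $K$ is a subgroup and $\cK$ is a Schur ring over $K$. By \eqref{star},
either $K$ is trivial and $\cK=\Q$, or $K$ is dihedral with cyclic subgroup
$K\cap C\subseteq M$ of order less than $n$. In the second case the induction
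hypothesis applies to $\cK$.
\end{proof}

\section{Real trigonometric polynomials}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Sufficiency is in Proposition~\ref{prop:suff}. Assume \eqref{A}. If $P$ is
constant, then \eqref{C} holds with $W_1=Q$. If $P(\theta)=\tilde P(l\theta)$ for
some $l>1$, then \eqref{B} holds by Proposition~\ref{prop:suff}.

In the remaining case, $\cA_P$ satisfies \eqref{star} by
Lemma~\ref{le:blocks}(a). The idempotent $e$ of Proposition~\ref{prop:e} has
eigenvalues $0$ and $1$, so Theorem~\ref{theo:schur} gives
$e=c+\sum_Hy_HH$. No $H$ in this sum is contained in $C$, and applying $\lambda$
we find $c=1$. Since $\mathbf Qe=0$,
\[
\mathbf Q=-\sum_H\mathbf Q\,y_HH .
\]
By Lemma~\ref{le:operator}, each term is the vector of values of a Laurent
polynomial, and these values are constant on the cosets $xH$. By
Lemma~\ref{le:blocks}(b), both this Laurent polynomial and $P$ are polynomials
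in a real $W_H\in\cL$. Thus
\[
P=P_H(W_H),\qquad Q=\sum_HQ_H(W_H).
\]
Since $P$, $Q$ and the $W_H$ are real on the unit circle, we may replace the
coefficients of $P_H$ and $Q_H$ by their real parts. This is \eqref{C}.
\end{proof}

\begin{rema}
In \cite[Section~6]{ABC}, $\tau$ is taken to be an element of $G_P$. This can
fail, which is why we work with the larger group $G$. For
$P=\cos^3\theta-\cos\theta$, each finite critical value has exactly two critical
points over it, both simple. So $G_P$ contains only even permutations, whereas
$\tau$ is a product of three transpositions.
\end{rema}

\end{document}
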